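\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{propA}{Proposition A}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\orb}{\mathrm{orb}}

\begin{document}
\title[Orbital Free Entropy via Integration by Parts]{Orbital Free Entropy via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ueda's theorem on the orbital free entropy of arbitrary random multi-variables, including its characterization of free independence. One integration by parts on the unitary group replaces both the asymptotic freeness theorem and the transportation cost inequality of the earlier proofs. No theorem on concentration of measure is invoked.
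\end{abstract}
\maketitle

\section{Introduction}

Fix a tracial $W^*$-probability space $(\mathcal{M},\tau)$ and random multi-variables $\bX_1,\dots,\bX_n$ in it, that is, finite tuples of self-adjoint elements. Their orbital free entropy $\chi_\orb(\bX_1,\dots,\bX_n)$ records how likely it is that $n$ tuples of matrices, conjugated by independent Haar unitaries, imitate the joint distribution of the $\bX_i$'s. Hiai, Miyamoto and Ueda \cite{HMU} introduced it for hyperfinite $W^*(\bX_i)$, as a microstate counterpart of Voiculescu's free mutual information \cite{V6}. Biane and Dabrowski \cite{BD} studied variants without hyperfiniteness, and Ueda \cite{U} then gave the general definition considered here. His main result \cite[Theorem 2.6]{U} lists eight properties of $\chi_\orb$. In particular, it is an invariant of the algebras $W^*(\bX_i)$, it is additive when one multi-variable is free from the rest, and it vanishes exactly on free families with finite-dimensional approximants. We reprove all eight properties, with no additional hypothesis, as Theorem \ref{T-main}.

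The depth of the theorem lies in its two assertions on freeness. Additivity is obtained in \cite{HMU,U} from Voiculescu's uniform asymptotic freeness theorem \cite[Corollary 2.13]{V-IMRN}. That $\chi_\orb=0$ forces freeness is obtained from a transportation cost inequality; see \cite[\S3]{HMU}, \cite[Theorem 7.3 (9)]{BD}, \cite[Appendix]{U} and also \cite[\S5]{HU}. This route needs Talagrand's inequality on $\mathrm{SU}(N)^n$, which comes from a Ricci curvature bound, then a comparison with the free Wasserstein distance, and finally asymptotic freeness again. A related large deviation bound with a unique minimizer is proved in \cite{U2} by means of unitary Brownian motion. One can shorten the transportation argument by quoting the concentration theorem of Gromov and Milman \cite{GM}, but the proof then still rests on that theorem and on asymptotic freeness.

We avoid these inputs by changing the quantity to be estimated. Rather than compare a mixed moment with its free value, we look at the error $D$ in one of the Schwinger--Dyson equations that characterize freeness. As a function of a Haar unitary of size $N$, this error is a divergence. A single integration by parts therefore gives
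\begin{equation}\label{E-idea}
\E|D|^{2k}\le (2k-1)\,\frac{C}{N^2}\,\E|D|^{2k-2}\qquad(k\ge1),
\end{equation}
with $C$ independent of $k$ and $N$. So $D$ has Gaussian tails at speed $N^2$, and there is no mean left to compute. Both assertions on freeness follow from this bound. Beyond it, the proof needs only such tools as H\"older's inequality, compactness and the Kaplansky density theorem.

The ingredients have the following sources. The derivation and the freeness criterion of \S2 belong to Voiculescu's liberation theory \cite[\S5]{V6}, and he already derived freeness from maximality of entropy by an infinitesimal change of variables in \cite{V4}. The integration by parts formula is standard; see \cite{CGM,Has}. The closest earlier argument is that of Collins, Guionnet and Maurel-Segala \cite[\S\S2--3]{CGM}. They bound the Schwinger--Dyson error at speed $N$ by a Jacobian computation and then identify the limit by compactness, as we do in proving additivity. Speed $N$ is too slow to be seen by the entropy. To reach $N^2$ we test the formula against powers of the error itself, a device familiar from Chatterjee's use of Stein's method \cite{Ch}. What we contribute is this combination, and the observation that it suffices for the theorem. For the six softer properties we condense the arguments of \cite{HMU,U}, whose truncation step goes back to \cite{V2,BB}. The Appendix, which the theorem does not use, recovers the agreement with the definition in \cite{HMU}.

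We write $\bX_i=(X_{ij})_{j=1}^{r(i)}$ and abbreviate the list $(\bX_1,\dots,\bX_n)$ to $\bX$. The letters $\bA,\bB$ denote lists of the same shape made of self-adjoint elements of $M_N$, the $N\times N$ matrices, with normalized trace $\tr_N$. The largest operator norm of an entry of a list is $\Vert\cdot\Vert_\infty$, and $p$-norms refer to $\tau$ or $\tr_N$. Let $\cP$ be the algebra of non-commutative polynomials in self-adjoint indeterminates $x_{ij}$. Let $\cP_i$ be the unital subalgebra generated by $x_{i1},\dots,x_{ir(i)}$, and $\cP'$ the one generated by $\cP_2,\dots,\cP_n$. The space $\cL$ of unital tracial linear functionals on $\cP$ carries the metrizable topology of pointwise convergence. It contains the laws $\lambda_\bX(P):=\tau(P(\bX))$ and $\lambda_\bA(P):=\tr_N(P(\bA))$. Neighborhoods are always open.

\section{Schwinger--Dyson Defect $D_{i,w}(\lambda)$}

We regard $\cP\otimes\cP$ as a $\cP$-bimodule by $a(b\otimes c)d=ab\otimes cd$.

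\begin{definition}\label{D-defect}
Let $\delta_i:\cP\to\cP\otimes\cP$ be the derivation with $\delta_i(a)=1\otimes a-a\otimes1$ for $a\in\cP_i$ and $\delta_i=0$ on $\cP_{i'}$ for $i'\ne i$. For $w\in\cP$ and $\lambda\in\cL$ put
\[
D_{i,w}(\lambda):=(\lambda\otimes\lambda)(\delta_i w).
\]
\end{definition}

The defect $D_{i,w}(\lambda)$ is linear in $w$ and continuous in $\lambda$. For $a_k\in\cP_{i_k}$ the Leibniz rule reads
\begin{equation}\label{E-delta}
\delta_i(a_1\cdots a_l)=\sum_{k:\,i_k=i}\big(a_1\cdots a_{k-1}\otimes a_k\cdots a_l-a_1\cdots a_k\otimes a_{k+1}\cdots a_l\big).
\end{equation}
The sum of these expressions over $i$ telescopes, so that $\sum_iD_{i,w}=0$. We need only one direction of Voiculescu's criterion.

\begin{lemma}\label{L-free}
Let $\lambda\in\cL$. If $D_{i,w}(\lambda)=0$ for all $i$ and all monomials $w$, then $\cP_1,\dots,\cP_n$ are free with respect to $\lambda$. If this is assumed only for $i=1$, then $\cP_1$ and $\cP'$ are free.
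\end{lemma}
\begin{proof}
Let $a_k\in\cP_{i_k}$ with $\lambda(a_k)=0$ and $i_k\ne i_{k+1}$. We show that $\lambda(a_1\cdots a_l)=0$ by induction on $l$, the case $l=1$ being given. If $i_1=i_l$, then $l\ge3$, and with $c:=\lambda(a_la_1)$ traciality gives
\[
\lambda(a_1\cdots a_l)=\lambda\big((a_la_1-c)a_2\cdots a_{l-1}\big)+c\,\lambda(a_2\cdots a_{l-1})=0.
\]
If $i_1\ne i_l$, apply $\lambda\otimes\lambda$ to \eqref{E-delta} with $i=i_1$. Every left tensor factor has length less than $l$, so $\lambda$ kills it unless it is empty. What remains is $0=\lambda(a_1\cdots a_l)$.

For the second assertion, merge the last $n-1$ groups of indeterminates into one. This leaves $\delta_1$ unchanged, and now $D_{2,w}=-D_{1,w}$, so the first assertion applies.
\end{proof}

The following lemma is the only random matrix estimate in the paper.

\begin{lemma}\label{L-tail}
Fix $i$, a monomial $w$ of degree $l\ge1$, a number $0<R<\infty$ and a list $\bA$ in $M_N$ with $\Vert\bA\Vert_\infty\le R$. Let $\bB$ be obtained from $\bA$ by replacing $\bA_i$ with $U\bA_iU^*$, where $U$ is Haar distributed on $\mathrm{U}(N)$. Then
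\[
\Prob\big(|D_{i,w}(\lambda_\bB)|\ge t\big)\le2\exp\Big(-\frac{N^2t^2}{8l^2R^{2l}}\Big)\qquad(t>0).
\]
\end{lemma}
\begin{proof}
For smooth $f:\mathrm{U}(N)\to\mathbb{C}$ and $K=-K^*$ put $\partial_Kf(U):=\frac{d}{ds}f(e^{sK}U)|_{s=0}$, and extend this complex-linearly in $K$ to all $K\in M_N$. Each $\partial_K$ obeys the Leibniz rule, and $\E[\partial_Kf]=0$ by invariance of the Haar measure. Moreover $\partial_KB_{ij}=KB_{ij}-B_{ij}K$, while the other groups are constant.

Put $W:=w(\bB)$ and $D:=D_{i,w}(\lambda_\bB)$. By \eqref{E-delta} we have $\delta_iw=\sum\pm\,u\otimes v$, a sum of at most $2l$ terms in which $u,v$ are monomials with $uv=w$. With the same terms and signs,
\begin{equation}\label{E-deriv}
\partial_KW=\sum\pm\,u(\bB)Kv(\bB),\qquad D=\sum\pm\,\tr_N(u(\bB))\,\tr_N(v(\bB)).
\end{equation}
The first formula, applied to any monomial $u$ of degree $d$, shows that $|\partial_K\tr_N(u(\bB))|\le2dR^d\Vert K\Vert_\infty$. The second formula and its conjugate, in which $u^*,v^*$ replace $u,v$, then give
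\begin{equation}\label{E-bound}
|\partial_KD|,\ |\partial_K\overline{D}|\le4l^2R^l\Vert K\Vert_\infty.
\end{equation}

The matrix units $e_{pq}$ satisfy $(Se_{pq}T)_{pq}=S_{pp}T_{qq}$ for $S,T\in M_N$. Hence \eqref{E-deriv} exhibits $D$ as a divergence:
\[
N^2D=\sum_{p,q}\partial_{e_{pq}}W_{pq}.
\]
Multiplying by a smooth $f$ and integrating by parts, we get
\[
N^2\,\E[Df]=-\E\Big[\sum_{p,q}W_{pq}\,\partial_{e_{pq}}f\Big]=-\E\big[(\partial_Kf)|_{K=W}\big].
\]
Take $f=D^{k-1}\overline{D}{}^{k}$. Since $\Vert W\Vert_\infty\le R^l$, the bound \eqref{E-bound} yields \eqref{E-idea} with $C=4l^2R^{2l}$. Thus $\E|D|^{2k}\le(2k-1)!!\,\sigma^{2k}$, where $\sigma^2:=C/N^2$. Summing the power series gives $\E\cosh(s|D|)\le e^{s^2\sigma^2/2}$ for $s>0$. By Markov's inequality $\Prob(|D|\ge t)\le2e^{-st+s^2\sigma^2/2}$, and we take $s=t/\sigma^2$.
\end{proof}

\section{Orbital Free Entropy $\chi_\orb(\bX)$ and Its Properties}

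From now on $\bU=(U_1,\dots,U_n)$ consists of independent Haar unitaries in $M_N$, and $\bU\cdot\bA:=(U_i\bA_iU_i^*)_{i=1}^n$.

\begin{definition}\label{D-orb}
For $0<R\le\infty$ and an open set $O\subseteq\cL$ let
\[
p_{N,R}(O):=\sup\big\{\Prob(\lambda_{\bU\cdot\bA}\in O)\,\big|\,\bA\text{ a list in }M_N,\ \Vert\bA\Vert_\infty\le R\big\}.
\]
With $O$ running over the neighborhoods of $\lambda_\bX$, and $\log0=-\infty$, let
\[
\chi_{\orb,R}(\bX):=\inf_O\limsup_{N\to\infty}\frac1{N^2}\log p_{N,R}(O),\qquad
\chi_\orb(\bX):=\sup_{0<R<\infty}\chi_{\orb,R}(\bX).
\]
\end{definition}

This is the quantity of \cite[Definition 2.1]{U}. Indeed, a basis of neighborhoods of $\lambda_\bX$ is formed by the sets
\[
O_{m,\varepsilon}(\bX):=\{\lambda\in\cL\,|\,|\lambda(w)-\lambda_\bX(w)|<\varepsilon\text{ for all monomials $w$ of degree}\le m\}.
\]
For such an $O$, Ueda lets $\bA$ be random and independent of $\bU$, and takes the supremum of $\Prob(\Vert\bU\cdot\bA\Vert_\infty\le R,\ \lambda_{\bU\cdot\bA}\in O)$ over all distributions of $\bA$. That supremum is at most $p_{N,R}(O)$ by Fubini's theorem, and point masses give equality.

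Recall from \cite[Definition 3.1]{V-IMRN} that $\bX$ has \emph{finite-dimensional approximants} (f.d.a.) if, for every $R>\Vert\bX\Vert_\infty$, every neighborhood $O$ of $\lambda_\bX$ and all large $N$, some list $\bA$ in $M_N$ has $\Vert\bA\Vert_\infty\le R$ and $\lambda_\bA\in O$.

The removal of the cut-off and polynomial changes of variables are two cases of one observation.

\begin{lemma}\label{L-map}
\begin{itemize}
\item[(a)] $\chi_\orb(\bX)=\chi_{\orb,R}(\bX)$ for every $R\in(0,\infty]$ with $R\ge\Vert\bX\Vert_\infty$.
\item[(b)] If each $\bY_i$ is a finite tuple of self-adjoint polynomials in $\bX_i$, then $\chi_\orb(\bX)\le\chi_\orb(\bY)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that a map $F$ on lists of matrices, defined in every size, satisfies $F(\bU\cdot\bA)=\bU\cdot F(\bA)$ and $\Vert F(\bA)\Vert_\infty\le R\le\infty$. Suppose also that $\lambda_{\bA^{(k)}}\to\lambda_\bX$ implies $\lambda_{F(\bA^{(k)})}\to\lambda_\bY$, whatever the sizes of the $\bA^{(k)}$. By metrizability, each neighborhood $O'$ of $\lambda_\bY$ then admits a neighborhood $O$ of $\lambda_\bX$ such that $\lambda_\bB\in O$ implies $\lambda_{F(\bB)}\in O'$. Hence $p_{N,\infty}(O)\le p_{N,R}(O')$ for all $N$, and
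\begin{equation}\label{E-map}
\chi_{\orb,\infty}(\bX)\le\chi_{\orb,R}(\bY).
\end{equation}

(a) Let $R\ge\Vert\bX\Vert_\infty$ be finite, and let $F$ apply $f(t):=\max\{-R,\min\{t,R\}\}$ to each matrix. For $S>R$ and even integers $q\ge p\ge2$ one has $|t-f(t)|^p\le(S-R)^p+S^{p-q}t^q$, as the cases $|t|\le S$ and $|t|>S$ show. If $\lambda_{\bA^{(k)}}\to\lambda_\bX$, it follows that
\[
\limsup_{k\to\infty}\Vert A^{(k)}_{ij}-f(A^{(k)}_{ij})\Vert_p^p\le(S-R)^p+S^p(R/S)^q.
\]
Letting $q\to\infty$ and then $S\searrow R$, we see that the left side is $0$. The norms $\Vert f(A_{ij}^{(k)})\Vert_p\le\Vert A_{ij}^{(k)}\Vert_p$ are bounded in $k$ for each even $p$, so $\lambda_{F(\bA^{(k)})}\to\lambda_\bX$ by H\"older's inequality. Now \eqref{E-map} and monotonicity in $R$ give
\[
\chi_{\orb,\infty}(\bX)\le\chi_{\orb,R}(\bX)\le\chi_\orb(\bX)\le\chi_{\orb,\infty}(\bX).
\]

(b) Let $F$ evaluate the given polynomials, and use \eqref{E-map} with $R=\infty$ together with (a).
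\end{proof}

We can now prove Ueda's theorem.

\begin{theorem}\label{T-main} {\rm(\cite[Theorem 2.6]{U})} Let $\bX=(\bX_1,\dots,\bX_n)$ be any list of random multi-variables.
\begin{itemize}
\item[(1)] $\chi_\orb(\bX)\le0$.
\item[(2)] $\chi_\orb(\bX)=-\infty$ unless the whole family $\bX$ has f.d.a.
\item[(3)] For a single multi-variable, $\chi_\orb(\bX_1)$ is $0$ or $-\infty$ according as $\bX_1$ has f.d.a.\ or not.
\item[(4)] $\chi_\orb(\bX)\le\chi_\orb(\bX_1,\dots,\bX_{n'})+\chi_\orb(\bX_{n'+1},\dots,\bX_n)$ for $1\le n'<n$.
\item[(5)] If $\lambda_{\bX^{(k)}}\to\lambda_\bX$, then $\limsup_k\chi_{\orb,R}(\bX^{(k)})\le\chi_{\orb,R}(\bX)$ for all $0<R\le\infty$, and likewise for $\chi_\orb$.
\item[(6)] $\chi_\orb(\bX)\le\chi_\orb(\bY_1,\dots,\bY_n)$ for any multi-variables $\bY_i$ in $W^*(\bX_i)$. Thus $\chi_\orb(\bX)$ is determined by the subalgebras $W^*(\bX_1),\dots,W^*(\bX_n)$ of $\mathcal{M}$.
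\item[(7)] If $\bX_1$ is free from $\bX':=(\bX_2,\dots,\bX_n)$, then $\chi_\orb(\bX)=\chi_\orb(\bX_1)+\chi_\orb(\bX')$. This equals $\chi_\orb(\bX')$ if $\bX_1$ has f.d.a.
\item[(8)] $\chi_\orb(\bX)=0$ precisely when $\bX_1,\dots,\bX_n$ are free and each of them has f.d.a.
\end{itemize}
\end{theorem}
\begin{proof}
We use Lemma \ref{L-map}\,(a) throughout to choose the cut-off.

(1) Probabilities are at most $1$.

(2) Let $\chi_\orb(\bX)>-\infty$, let $R>\Vert\bX\Vert_\infty$ and let $O$ be a neighborhood of $\lambda_\bX$. Then $p_{d,R}(O)>0$ for some $d$, so some list $\bB$ in $M_d$ has $\Vert\bB\Vert_\infty\le R$ and $\lambda_\bB\in O$. Take the direct sum of $\lfloor N/d\rfloor$ copies of $\bB$, padded with zeros to size $N$. Its law tends to $\lambda_\bB$, and so lies in $O$ for all large $N$.

(3) For $n=1$ conjugation does not change the law. So f.d.a.\ gives $p_{N,\infty}(O)=1$ for each neighborhood $O$ and all large $N$. The other case is (2).

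(4) Given neighborhoods $O',O''$ of the laws of the two sublists, let $O$ consist of the $\lambda\in\cL$ whose two restrictions lie in $O'$ and $O''$. Independence of the $U_i$ gives $p_{N,\infty}(O)\le p_{N,\infty}(O')\,p_{N,\infty}(O'')$.

(5) Each neighborhood of $\lambda_\bX$ is a neighborhood of $\lambda_{\bX^{(k)}}$ for all large $k$. This proves the claim for every $R$, and the case $R=\infty$ is the claim for $\chi_\orb$.

(6) By the Kaplansky density theorem there are self-adjoint polynomials $Y^{(k)}_{ij}$ in $\bX_i$, uniformly bounded in norm, with $\Vert Y^{(k)}_{ij}-Y_{ij}\Vert_2\to0$. Then $\lambda_{\bY^{(k)}}\to\lambda_\bY$, and Lemma \ref{L-map}\,(b) and (5) give $\chi_\orb(\bX)\le\limsup_k\chi_\orb(\bY^{(k)})\le\chi_\orb(\bY)$.

(7) By (3) and (4) it is enough to prove $\chi_\orb(\bX)\ge\chi_\orb(\bX')$ when $\bX_1$ has f.d.a. Fix a finite $R>\Vert\bX\Vert_\infty$ and a neighborhood $O$ of $\lambda_\bX$. Let $\mathcal{K}_m$ be the set of $\lambda\in\cL$ such that $|\lambda(w)|\le R^{\deg w}$ for all monomials $w$, and such that for those of degree at most $m$,
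\[
\text{(i)}\ \ |\lambda(w)-\lambda_\bX(w)|\le\frac1m\ \text{ if }w\in\cP_1\cup\cP',\qquad
\text{(ii)}\ \ |D_{1,w}(\lambda)|\le\frac1m.
\]
These sets are compact and decreasing. A point of their intersection agrees with $\lambda_\bX$ on $\cP_1$ and on $\cP'$, and makes these two algebras free by Lemma \ref{L-free}. It therefore equals $\lambda_\bX$. Hence $\mathcal{K}_m\subseteq O$ for some $m$.

For large $N$ choose $\bA_1$ in $M_N$, bounded by $R$, with law in $O_{m,1/m}(\bX_1)$. Let $\bA_2,\dots,\bA_n$ be arbitrary tuples bounded by $R$. Fix any values of $U_2,\dots,U_n$ for which the law of $(U_i\bA_iU_i^*)_{i\ge2}$ lies in $O':=O_{m,1/m}(\bX')$. Then $\lambda_{\bU\cdot\bA}$ satisfies (i) for every $U_1$. By Lemma \ref{L-tail} it satisfies the finitely many conditions (ii) with probability at least $1/2$, once $N$ exceeds a bound independent of all the matrices. Integrating over $U_2,\dots,U_n$ and taking the supremum over $\bA_2,\dots,\bA_n$, we obtain $p_{N,R}(O)\ge\frac12p_{N,R}(O')$ for all large $N$. As $O$ was arbitrary, $\chi_\orb(\bX)\ge\chi_\orb(\bX')$.

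(8) If the $\bX_i$ are free and have f.d.a., then $\chi_\orb(\bX)=0$ by (3), (7) and induction on $n$. If some $\bX_i$ lacks f.d.a., then so does $\bX$, and (2) applies. Finally, if the $\bX_i$ are not free, Lemma \ref{L-free} provides $i$, a monomial $w$ of degree $l\ge1$ and $t>0$ such that $O:=\{\lambda\,|\,|D_{i,w}(\lambda)|>t\}$ is a neighborhood of $\lambda_\bX$. Take a finite $R>\Vert\bX\Vert_\infty$. Lemma \ref{L-tail}, applied conditionally on the unitaries other than $U_i$, gives $p_{N,R}(O)\le2\exp(-N^2t^2/(8l^2R^{2l}))$. Hence $\chi_\orb(\bX)\le-t^2/(8l^2R^{2l})<0$.
\end{proof}

Because Lemma \ref{L-tail} moves only one unitary, the last argument also gives a quantitative converse to (7).

\begin{corollary}\label{C-converse}
Let $n\ge2$, let $w$ be a monomial of degree $l\ge1$, and let $0<R<\infty$ with $R\ge\Vert\bX\Vert_\infty$. Then
\[
\chi_\orb(\bX_1,\dots,\bX_n)\le\chi_\orb(\bX_2,\dots,\bX_n)-\frac{|D_{1,w}(\lambda_\bX)|^2}{8l^2R^{2l}}.
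\]
In particular, if the two entropies are equal and finite, then $\bX_1$ is free from $(\bX_2,\dots,\bX_n)$.
\end{corollary}
\begin{proof}
If the defect is zero, use Theorem \ref{T-main} (1) and (4). Otherwise let $0<t<|D_{1,w}(\lambda_\bX)|$, let $O'$ be a neighborhood of $\lambda_{\bX'}$, and put $O:=\{\lambda\,|\,\lambda|_{\cP'}\in O',\ |D_{1,w}(\lambda)|>t\}$. Conditioning on $U_2,\dots,U_n$ and using Lemma \ref{L-tail}, we get
\[
p_{N,R}(O)\le2\exp\big(-N^2t^2/(8l^2R^{2l})\big)\,p_{N,R}(O').
\]
This gives the inequality. The last assertion follows from Lemma \ref{L-free}.
\end{proof}

\begin{remark}{\rm
The constant in Corollary \ref{C-converse} depends on the degree of $w$. We therefore do not recover the transportation cost inequality of \cite{HMU,BD,U}, which has its own interest. Theorem \ref{T-main} does not require it, since a single monomial witnesses the failure of freeness.}
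\end{remark}

\section*{Appendix: The Hyperfinite Case}

In \cite{HMU} one approximating sequence is fixed for each $\bX_i$, and no supremum over $\bA$ is taken. For completeness we show that this gives the same number \cite[Proposition 2.3]{U}. The argument is Ueda's, with the easy direction of Jung's theorem \cite{J} written out.

\begin{propA}
Suppose that every $W^*(\bX_i)$ is hyperfinite. Let $\Xi(N)=(\Xi_i(N))_{i=1}^n$ be lists in $M_N$, uniformly bounded in norm, with $\lambda_{\Xi_i(N)}\to\lambda_{\bX_i}$ for each $i$. Then
\[
\chi_\orb(\bX)=\inf_{m,\varepsilon}\limsup_{N\to\infty}\frac1{N^2}\log\Prob\big(\lambda_{\bU\cdot\Xi(N)}\in O_{m,\varepsilon}(\bX)\big).
\]
\end{propA}
\begin{proof}
The inequality $\ge$ is clear, so let $c:=\chi_\orb(\bX)>-\infty$. Let a finite $R\ge1$ bound $\bX$ and all $\Xi(N)$. By Lemma \ref{L-map}\,(a) there are $N_1<N_2<\cdots$ and lists $\bA^{(k)}$ in $M_{N_k}$, bounded by $R$, with
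\[
\Prob\big(\lambda_{\bU\cdot\bA^{(k)}}\in O_{k,1/k}(\bX)\big)\ge e^{N_k^2(c-1/k)}.
\]
These probabilities are positive, so $\lambda_{\bA_i^{(k)}}\to\lambda_{\bX_i}$. Thus $(\bA^{(k)}_i)_k$ and $(\Xi_i(N_k))_k$ define two trace-preserving embeddings of $W^*(\bX_i)$ into the tracial ultraproduct of the $M_{N_k}$ along a fixed free ultrafilter. This ultraproduct is a finite factor.

Given $m$ and $\varepsilon$, put $\eta:=\varepsilon/(6mR^{m-1})$. Choose a finite-dimensional unital $*$-subalgebra of $W^*(\bX_i)$ that is within $\eta$ of each $X_{ij}$ in $2$-norm. On this subalgebra the two embeddings are unitarily conjugate: projections of equal trace in a finite factor are equivalent, so the matrix units can be matched. Lift the conjugating unitaries to sequences of unitary matrices. For infinitely many $k$ we obtain $V_1,\dots,V_n\in\mathrm{U}(N_k)$ with $\Vert A^{(k)}_{ij}-V_i\Xi_{ij}(N_k)V_i^*\Vert_2<3\eta$ for all $i,j$.

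For every $\bU$, the moments of degree at most $m$ of $\bU\cdot\bA^{(k)}$ and $(U_iV_i)_{i=1}^n\cdot\Xi(N_k)$ then differ by at most $\varepsilon/2$. If also $k\ge\max\{m,2/\varepsilon\}$, invariance of the Haar measure gives
\[
\Prob\big(\lambda_{\bU\cdot\Xi(N_k)}\in O_{m,\varepsilon}(\bX)\big)\ge e^{N_k^2(c-1/k)},
\]
which proves the inequality $\le$.
\end{proof}

\end{document}
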